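\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Curved interfaces and degenerate diffusivity]{Arrest and exponentially slow motion of curved interfaces in the generalized Allen--Cahn model with degenerate diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation
\[
u_t=\e^2\dv(D(u)\nabla u)-\frac{\e^2}{2}D'(u)|\nabla u|^2-F'(u),
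\]
with
\[
D(u)=|1-u^2|^m,\qquad F(u)=\frac1{2n}|1-u^2|^n,\qquad m>0,\quad n\geq2,
\]
is considered in dimension $d\geq2$, for data with values strictly between $-1$ and $1$. When the diffusivity is constant, curvature destroys a closed interface in a time of order $\e^{-2}$. It is proved that a degenerate diffusivity produces three different behaviors, separated by the line $2n=m+2$. If $2n>m+2$, the lifetime of a closed interface is a power of $\e^{-1}$, which is determined exactly. If $2n=m+2$, the lifetime is exponential in $\e^{-3/2}$ and, in logarithmic time, interfaces move by the square root of their mean curvature, also past singularities. If $2n<m+2$, interfaces of arbitrary shape stay in place forever, and every smooth closed hypersurface carries a stable set of stationary layers, even in a convex domain.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
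\begin{equation}\label{eq:model}
u_t=\e^2\dv(D(u)\nabla u)-\frac{\e^2}{2}D'(u)|\nabla u|^2-F'(u),\qquad x\in\Omega,\ t>0,
\end{equation}
where $\Omega\subset\R^d$ is a bounded smooth domain, $\e>0$, and
\begin{equation}\label{eq:DF}
D(u)=|1-u^2|^m,\quad m>0,\qquad\qquad F(u)=\frac1{2n}|1-u^2|^n,\quad n\geq2.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{eq:data}
\partial_{\mathbf n}u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0\in C(\overline\Omega),\qquad \max|u_0|<1.
\end{equation}
Up to a constant factor in time, \eqref{eq:model} is the $L^2$-gradient flow of
\begin{equation}\label{eq:energy}
E_\e[u]=\int_\Omega\left[\frac\e2D(u)|\nabla u|^2+\frac{F(u)}\e\right]dx,
\end{equation}
and the cost of a transition between the phases $u=\pm1$, per unit area, is
\[
\gamma=\int_{-1}^1\sqrt{2D(s)F(s)}\,ds.
\]

For $m=0$ and $n=2$ one recovers the model of Allen and Cahn \cite{AC}, whose behavior depends strongly on the dimension. On an interval, transition layers are metastable: they move at an exponentially small speed \cite{CP,FH,BK90}. In higher dimensions, interfaces move by mean curvature on the time scale $\e^{-2}$ \cite{BK91,Ch,ESS,Il}, so that every closed interface disappears on that scale. Moreover, a convex domain supports no stable nonconstant equilibrium \cite{CH,Ma}. Convergence to curvature flow has been extended to nonlinear, nondegenerate diffusion in \cite{EFHPS,FP}. Pinning of curved interfaces is known to occur in periodic media \cite{FM}, where it is caused by the heterogeneity.

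Coefficients that vanish at the pure phases appear in several models of phase separation \cite{TC,CIS}. For \eqref{eq:model} on an interval, Cirillo, Ianiro and Sciarra \cite{CIS} studied stationary layers of finite width, called compactons. The work closest to ours is that of Folino, L\'opez R\'{\i}os and Plaza \cite{FLP}, who considered the family \eqref{eq:DF} with $m>1$, again on an interval. They showed that layers persist for at least an algebraically long time if $n>m+2$ and for at least an exponentially long time if $n=m+2$. For $n<m+2$ they constructed compactons, and left their stability as an open problem. Related one-dimensional results, for an equation in conservation form, are in \cite{FHLP,BCFL}.

We ask whether these slow or stationary patterns survive in the presence of curvature. The answer is governed by a threshold different from the one in \cite{FLP}. Let $d\geq2$, suppose that the phase $+1$ initially occupies a region of arbitrary shape inside a ball contained in $\Omega$, and let $T_\e$ be the time at which it disappears. We prove the following for small $\e$.
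\begin{itemize}
\item If $2n>m+2$, then $T_\e\asymp\e^{-\alpha}$ (Theorem \ref{thm:life}), where
\begin{equation}\label{eq:alpha}
\alpha=\max\left\{2,\ \frac{3(n-2)}{2n-m-2}\right\}.
\end{equation}
\item If $2n=m+2$, then $\log T_\e\asymp\e^{-3/2}$. In the time variable $\tau=\e^{3/2}\log t$, the interface converges to the level set flow with normal velocity
\begin{equation}\label{eq:law}
V=\sgn(H)\sqrt{2\gamma|H|},
\end{equation}
where $H$ is the sum of the principal curvatures (Theorem \ref{thm:law}).
\item If $2n<m+2$, then $T_\e=\infty$, and an initial layer of any shape stays within a distance $O(\e)$ of its position for all time (Theorem \ref{thm:arrest}). Around every smooth closed hypersurface there is a Lyapunov stable set of stationary layers (Theorem \ref{thm:stable}). For these exponents the same theorem gives the stability of the compactons of \cite{FLP}.
\end{itemize}
For the standard quartic potential, $n=2$, the lifetime is therefore of order $\e^{-2}$ when $m<2$, exponential in $\e^{-3/2}$ when $m=2$, and infinite when $m>2$. The exponential lifetime is longer than that of the classical one-dimensional metastable patterns.

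The mechanism can be described heuristically as follows. In a suitable unknown, \eqref{eq:model} resembles a Stefan problem. Curvature gives the layer a slope $\sqrt{2\gamma\e|H|}$, in stretched variables, at the edge facing the phase that is being invaded. That phase has had a time $t$ to approach its well, and converting it requires the ``latent heat'' $b(t)=\int_0^{|u(t)|}D^{-1/2}$, where $u(t)$ solves $u'=-F'(u)$. The speed of the interface is thus limited by $\e^{3/2}\sqrt{2\gamma|H|}/b(t)$. The integral $\int^\infty dt/b(t)$ converges exactly when $2n<m+2$, and it diverges logarithmically when $2n=m+2$.

\begin{rem}
It is well known that, for equations such as $v_t=v\Delta v$, the zero set of the initial datum need not shrink; see \cite{BDU} and the references therein. The arrest proved here is a different phenomenon. Our solutions never take the values $\pm1$, and the equation is uniformly parabolic on every bounded time interval. The degeneracy is reached only as $t\to\infty$, and the outcome depends on how fast this happens.
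\end{rem}

Section \ref{sec:prelim} introduces the change of variables and a comparison argument. Section \ref{sec:barriers} contains the two barriers on which all the results rest: one forces an interface to advance and the other holds it back. Arrest and stability are proved in Section \ref{sec:arrest}. In Section \ref{sec:slow} we determine the lifetimes and derive \eqref{eq:law}. For this last step we follow the geometric approach to front propagation of Barles, Soner and Souganidis \cite{BSS,BS}. Section \ref{sec:concl} collects some final comments.

\section{A change of variables and a comparison argument}\label{sec:prelim}

We write $f\asymp g$ if $f/g$ lies between two positive constants, and $C$ denotes constants independent of $\e$. Set
\[
z=\int_{-1}^u\sqrt{D},\qquad Z=\int_{-1}^1\sqrt D,\qquad a(z)=\frac1{D(u)}\geq1,\qquad W(z)=F(u),
\]
and
\[
\beta(z)=\int_z^{Z/2}a(y)\,dy .
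\]
Since $\sqrt D\,\Delta z=D\Delta u+\frac12D'|\nabla u|^2$, equation \eqref{eq:model} becomes
\begin{equation}\label{eq:z}
\mathcal L[z]:=a(z)z_t-\e^2\Delta z+W'(z)=0,
\end{equation}
and $\gamma=\int_0^Z\sqrt{2W}$. The phases $u=-1$ and $u=1$ correspond to $z=0$ and $z=Z$. By the symmetry $z\mapsto Z-z$, every statement about one phase has a counterpart for the other.

We have $z\asymp(1+u)^{1+m/2}$ and $W'(z)=-u(1-u^2)^{n-1-m/2}$. Hence, as $z\to0$,
\begin{equation}\label{eq:pq}
W\asymp z^p,\quad W'\asymp z^{p-1},\quad a\asymp z^{-q},\qquad p=\frac{2n}{m+2},\quad q=\frac{2m}{m+2}.
\end{equation}
The function $\beta$ is bounded if $m<2$, of order $|\log z|$ if $m=2$, and of order $z^{1-q}$ if $m>2$. In all cases $za(z)\leq C\beta(z)$ near $0$. If $2n=m+2$, then $W'(z)=-u$, which tends to $1$ as $z\to0$.

The function $W'/a=-u(1-u^2)^{n-1+m/2}$ has a $z$-derivative of order $(1-u^2)^{n-2}$ near the wells. It is therefore Lipschitz on $(0,Z)$, and it increases near $0$. If $m\geq2$, then $(\beta/a)'=-1-\beta a'/a^2$ is positive near $0$, because $-\beta a'/a^2$ tends to $q/(q-1)\in(1,\infty]$. We fix $z_\#\in(0,Z/2)$ such that on $(0,z_\#]$
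\begin{equation}\label{eq:mono}
a\text{ decreases},\qquad W'/a\text{ increases},\qquad \beta/a\text{ increases if }m\geq2.
\end{equation}

For $0\leq\lambda\leq1$, a \emph{$\lambda$-relaxation} is a solution $\zeta(t)\in(0,Z/2)$ of
\[
a(\zeta)\zeta'=-\lambda W'(\zeta),\qquad\text{that is,}\qquad \frac{d}{dt}\beta(\zeta)=\lambda W'(\zeta).
\]
Let $\lambda>0$. By \eqref{eq:pq}, as $t\to\infty$ we have $\zeta^p\asymp t^{-n/(n-2)}$ if $n>2$, while $\zeta$ decays exponentially if $n=2$. Consequently,
\begin{equation}\label{eq:b}
\beta(\zeta(t))\ \begin{cases}
=O(\log t)&\text{if }m<2\text{ or }m=2<n,\\[2pt]
\asymp t^\nu,\quad\nu=\frac{m-2}{2(n-2)},&\text{if }m>2\text{ and }n>2,\\[2pt]
=(\lambda+o(1))\,t&\text{if }2n=m+2,\\[2pt]
\text{grows exponentially}&\text{if }m>2=n.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:test}
\int^\infty\frac{dt}{\beta(\zeta(t))}<\infty\quad\Longleftrightarrow\quad 2n<m+2.
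\end{equation}

Let $\zeta_*$ be the $1$-relaxation with $\zeta_*(0)=\min\{z_\#,\min z(\cdot,0),Z-\max z(\cdot,0)\}$. The maximum principle gives
\begin{equation}\label{eq:apriori}
\zeta_*(t)\leq z(x,t)\leq Z-\zeta_*(t).
\end{equation}
Thus \eqref{eq:z} is uniformly parabolic on bounded time intervals. By the classical theory \cite{LSU}, problem \eqref{eq:model}--\eqref{eq:data} has a unique global solution, continuous up to $t=0$ and smooth in $\overline\Omega\times(0,\infty)$.

We shall use three scales:
\[
t_\e=\e^{-1+1/n},\qquad \sigma_\e=\left(\frac{\e}{|\log\e|}\right)^{1/p},\qquad
z_\e=\begin{cases}\e^{(1+1/n)/p}&\text{if }n>2,\\ \exp(-\e^{-1/3})&\text{if }n=2.\end{cases}
\]
As $\e\to0$ we have $W(\sigma_\e)=o(\e)$ and $z_\e=o(\sigma_\e)$. Moreover, $\zeta(t_\e)=o(z_\e)$ for every fixed $1$-relaxation $\zeta$.

\begin{lem}[formation of the phases]\label{lem:gen}
Let $\varrho\geq0$ be smooth on $\overline\Omega$ and constant near $\partial\Omega$. Let $\zeta$ be a $1$-relaxation with $z(\cdot,0)\leq\zeta(0)$ on $\{\varrho>0\}$. Then, for $\e\leq1$,
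\[
z(x,t)\leq\zeta(t)+Z\exp\left(\Lambda t-\varrho(x)/\e\right),
\]
where $\Lambda$ depends only on $d,m,n$ and $\|\varrho\|_{C^2}$. In particular, if $K$ is a compact subset of $\{u_0<0\}$ which lies in $\Omega$ or contains a neighborhood of $\partial\Omega$, then $z(\cdot,t_\e)<z_\e$ on $K$ for small $\e$.
\end{lem}

\begin{proof}
The difference $y=z-\zeta$ solves $y_t=\e^2a(z)^{-1}\Delta y+gy$, where $|g|$ is bounded by the Lipschitz constant of $W'/a$. Since $a\geq1$, the function $Z\exp(\Lambda t-\varrho/\e)$ is a supersolution of this linear equation for large $\Lambda$. It satisfies the Neumann condition and it dominates $y$ at $t=0$. For the last claim, take $\varrho$ equal to $1$ on $K$ and supported in $\{u_0<0\}$, and note that $t_\e=o(1/\e)$.
\end{proof}

Our barriers are described by their slope as a function of their height.

\begin{defn}
Let $\zeta\leq z_\#$ be a $\lambda$-relaxation with $0\leq\lambda<1$; it is constant if $\lambda=0$. Let $P(z,t)$ be continuous for $\zeta(t)\leq z\leq Z$, with $P(\zeta(t),t)=0$. Assume that for $z>\zeta(t)$ it is positive and has one-sided derivatives in $z$, and that
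\[
X(z,t)=\int_{\zeta(t)}^z\frac{dy}{P(y,t)}
\]
is finite and continuous. The \emph{profile} with \emph{bottom} $\zeta$ and \emph{slope} $P$ is the function $\psi(\xi,t)$ which equals $\zeta(t)$ for $\xi\leq0$, is the inverse of $X(\cdot,t)$ for $0\leq\xi\leq X(Z,t)$, and equals $Z$ for larger $\xi$. Its \emph{width} is $\sup_tX(Z,t)$. We say that $\psi$ \emph{drops at rate at most $\mu$} at $(\xi_0,s)$ if
\[
\psi(\xi,t)\leq\psi(\xi,s)+(\mu+o(1))(s-t)\qquad\text{as }(\xi,t)\to(\xi_0,s),\ t\leq s.
\]
\end{defn}

A continuous function $\bar z$ is called a \emph{barrier} if the solution $z$ cannot touch it from below. This means that there is no point $(x_0,s)$ at which $z=\bar z$, with $z\leq\bar z$ at all nearby points with $t\leq s$. If a barrier is strictly larger than $z$ on the parabolic boundary of a cylinder, then it is strictly larger in the whole cylinder, as one sees by considering the first contact point. Below, $\rho(x,t)$ denotes a function which is smooth, with $|\nabla\rho|=1$, wherever $\rho\geq0$ and $\psi(\rho/\e,t)<Z$. Conditions on the derivatives of $\rho$ are imposed only there.

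\begin{lem}\label{lem:touch}
Let $\psi$ be a profile which drops at rate at most $|\zeta'|$ at $\xi=0$, and let $\bar z=\psi(\rho/\e,t)$. Suppose that at every point where $\zeta<\bar z\leq Z-\zeta_*$ the profile drops at rate at most some $\mu$ for which
\begin{equation}\label{eq:star}
a(\bar z)\left(\frac{P\rho_t}{\e}-\mu\right)-PP_z-\e P\Delta\rho+W'(\bar z)>0,
\end{equation}
where $P_z$ is either of the one-sided derivatives. Then $\bar z$ is a barrier in $\Omega$, and also at the points of $\partial\Omega$ where $\rho<0$.
\end{lem}

\begin{proof}
Suppose that $z$ touches $\bar z$ at $(x_0,s)$. By \eqref{eq:apriori}, $\bar z\leq Z-\zeta_*$ there. Near $x_0$ the function $\bar z(\cdot,s)$ is $C^1$, and it has a second order expansion on each side of the level surface of $\rho$ through $x_0$. Since $\bar z-z$ has a minimum, its gradient vanishes. Its Hessian from either side is then nonnegative on a half-space of directions, hence in all directions.

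If $\rho(x_0,s)>0$, we obtain $\e^2\Delta z\leq PP_z+\e P\Delta\rho$ and $z_t\geq P\rho_t/\e-\mu$. Then $\mathcal L[z]>0$ by \eqref{eq:star}, a contradiction. If $\rho(x_0,s)\leq0$, we use the side on which $\bar z$ is constant and obtain $\Delta z\leq0$ and $z_t\geq\zeta'$. Then $\mathcal L[z]\geq(1-\lambda)W'(\zeta)>0$, again a contradiction. The last argument also applies at $x_0\in\partial\Omega$, because the Neumann condition forces $\nabla z=0$ at a maximum point.
\end{proof}

\section{Two barriers}\label{sec:barriers}

In both constructions the phase $-1$ occupies the region $\{\rho<0\}$.

\subsection{An advancing front}
The first barrier makes the phase $-1$ advance. It exploits the fact that, by \eqref{eq:apriori}, the opposite phase cannot be closer to its well than $\zeta_*(t)$.

\begin{prop}\label{prop:adv}
Let $H>0$ and $0\leq V<\sqrt{2\gamma H}$. There exist $\theta,\e_0>0$, depending only on $m,n,H,V$, such that the following holds for $\e<\e_0$ and $t\geq t_\e$. Set
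\begin{equation}\label{eq:c}
c(t)=\min\left\{\theta\e,\ \frac{V\sqrt\e}{\beta(\zeta_*(t))}\right\}.
\end{equation}
There is a profile $\psi$, with constant bottom $\sigma_\e$ and width at most $\e^{-2/3}$, such that $\psi(\rho/\e,t)$ is a barrier in each of the following cases:
\begin{enumerate}
\item[(a)] $\Delta\rho\leq-H$ and $\rho_t\geq-\e c(t)$;
\item[(b)] $\rho_t\geq\e^2\max\{\Delta\rho+H,0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=\sigma_\e$. We construct a slope $P$, nondecreasing in $t$, such that
\begin{equation}\label{eq:adv}
PP_z<W'+\e HP-c(t)aP\qquad\text{for }\sigma<z\leq Z-\zeta_*(t).
\end{equation}
Then $\psi$ is nondecreasing in $t$, so we may take $\mu=0$. Inequality \eqref{eq:star} follows from \eqref{eq:adv} in both cases; in case (b) one uses $a\geq1$.

Choose $\chi\in C_c^\infty(0,Z)$ and $\kappa>0$ with $0\leq\chi<\sqrt{2W}$ and $2H\int\chi\geq(V+3\kappa)^2$. Put $c_0=c(t_\e)$ and $\bar Q=\sqrt{2W}+\sqrt{2\gamma H\e}$. On $[\sigma,Z-\sigma]$ we take $P=Q$, where
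\[
\tfrac12Q(z)^2=W(z)-W(\sigma)+\e H\int_\sigma^z\chi-c_0\int_\sigma^za\bar Q.
\]
To control the last term, observe that
\[
\Xi:=c_0\,\beta(\sigma)\,|\log\e|\,\e^{-1/2}\to0.
\]
If $m\leq2$, this follows from $c_0\leq\theta\e$ and $\beta(\sigma)\leq C|\log\e|$. If $m>2$, it follows from $c_0\leq V\sqrt\e/\beta(z_\e)$, because $\beta(\sigma)/\beta(z_\e)$ is bounded by a positive power of $\e$. By \eqref{eq:pq}, on $[\sigma,z_\#]$ we have
\begin{equation}\label{eq:loss1}
\frac{c_0a\bar Q}{W'}\leq Cc_0\,za(z)\left(z^{-p/2}+\sqrt\e\,z^{-p}\right)\leq C\,\Xi\leq\frac12 .
\end{equation}
Next, $\int_\sigma^{Z/2}a\sqrt W$ is bounded if $p/2-q>-1$. Otherwise $q>1$, and this integral is at most $C\sigma^{p/2-q+1}|\log\sigma|\leq C\sqrt\e\,\beta(\sigma)|\log\e|$. Hence
\begin{equation}\label{eq:loss2}
c_0\int_\sigma^{Z-\sigma}a\bar Q\leq C\theta\e+C\e\,\Xi .
\end{equation}

By \eqref{eq:loss1}, $Q^2\geq W-W(\sigma)$ on $[\sigma,z_\#]$. By \eqref{eq:loss2}, $Q\to\sqrt{2W}$ locally uniformly in $(0,Z)$, and for small $\theta$ and $\e$ we have $Q\geq(V+2\kappa)\sqrt\e$ to the right of the support of $\chi$. Therefore $\chi<Q\leq\bar Q$ on $(\sigma,Z-\sigma]$. Since $QQ'=W'+\e H\chi-c_0a\bar Q$ and $c(t)\leq c_0$, inequality \eqref{eq:adv} holds on this interval.

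For $z=Z-y$ with $y\leq\sigma$, set
\[
P=\max\left\{\kappa\sqrt\e,\ Q(Z-\sigma)-c(t)\big(\beta(y)-\beta(\sigma)\big)-\frac{W(\sigma)-W(y)}{\kappa\sqrt\e}\right\}.
\]
This is nondecreasing in $t$, because $c$ is nonincreasing. If $y\geq\zeta_*(t)$, the second entry is at least $(2\kappa-o(1))\sqrt\e$, so it realizes the maximum. Then
\[
PP_z=-caP-\frac{P}{\kappa\sqrt\e}W'(y)\leq-caP+W'(z),
\]
which gives \eqref{eq:adv}.

Finally, $W(z)-W(\sigma)\geq C^{-1}\sigma^p\min\{1,(z-\sigma)/\sigma\}$ on $[\sigma,z_\#]$, and $P\geq\kappa\sqrt\e$ on $[z_\#,Z]$. So the width is at most $C\sigma^{-p/2}+C\e^{-1/2}\leq\e^{-2/3}$.
\end{proof}

\subsection{A retreating front}
The second barrier limits the speed at which the phase $-1$ can be invaded. Its bottom keeps relaxing toward the well, and its speed decreases accordingly.

\begin{prop}\label{prop:ret}
Let $m\geq2$, $0<\lambda<1$, and let $\zeta$ be a $\lambda$-relaxation on a time interval, with $\zeta<\hat z\leq z_\#$. Suppose that the positive constants $k,P_0,P_1,Q_0,\omega$ satisfy, throughout that interval,
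\begin{gather}
4k\hat z\leq P_0,\qquad Q_0^2\leq(P_0-k\hat z)^2-2W(\hat z)-2k(\gamma+P_0Z),\label{eq:B1}\\
P_1\left(1-\frac{\beta(\hat z)}{\beta(\zeta)}\right)\geq P_0,\qquad \frac{2\beta(\zeta)W'(\zeta)}{a(\zeta)}\leq P_0P_1,\label{eq:B2}\\
\omega\leq(1-\lambda)W'\quad\text{on }[\zeta,\hat z].\label{eq:B3}
\end{gather}
Then there is a profile $\psi$ with bottom $\zeta$ and width at most
\begin{equation}\label{eq:width}
\frac Z{Q_0}+\frac{C\hat z}{P_0}\log\left(2+\frac{P_0^2}{\omega\hat z}\right),
\end{equation}
with $C$ universal, such that $\psi(\rho/\e,t)$ is a barrier whenever $\e\Delta\rho\leq k$ and $\rho_t\geq\e P_1/\beta(\zeta(t))$.
\end{prop}

\begin{proof}
\emph{The slope.} For $z=\zeta(t)+y\leq\hat z$, set
\[
S=P_1\left(1-\frac{\beta(\zeta+y)}{\beta(\zeta)}\right),\qquad
P=\min\Big\{\max\{S,\sqrt{\omega y}\},\ P_0-k\zeta\Big\}-ky .
\]
The function $S$ is concave in $y$, vanishes at $y=0$, and is at least $P_0$ at $z=\hat z$. Hence $S\geq P_0y/\hat z\geq4ky$, and
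\[
P\geq\tfrac34\min\big\{\max\{P_0y/\hat z,\sqrt{\omega y}\},\,P_0\big\}.
\]
At $z=\hat z$ we have $P=Q_1:=P_0-k\hat z$, independently of $t$. For $z\geq\hat z$ we take $P=Q$, where
\[
\tfrac12Q(z)^2=\tfrac12Q_1^2+W(z)-W(\hat z)-k\int_{\hat z}^z\big(\sqrt{2W}+P_0\big).
\]
By \eqref{eq:B1}, $Q_0\leq Q\leq\sqrt{2W}+P_0$. Therefore
\begin{equation}\label{eq:core}
QQ'\leq W'-kQ .
\end{equation}
Integrating the two lower bounds for $P$ gives \eqref{eq:width}.

\emph{The dependence on time.} By \eqref{eq:mono},
\[
\partial_\zeta\log\frac{\beta(\zeta+y)}{\beta(\zeta)}=\frac a\beta(\zeta)-\frac a\beta(\zeta+y)\geq0 .
\]
Since $\zeta$ decreases, $S$ and $P$ are nondecreasing in $t$ at fixed $y$, as long as $\zeta+y\leq\hat z$. For $t<s$ it follows that
\[
\psi(\xi,t)-\zeta(t)\leq\psi(\xi,s)-\zeta(s)\qquad\text{if }\psi(\xi,t)\leq\hat z .
\]
The same monotonicity gives, as $t\uparrow s$,
\[
X(\hat z,t)\geq X\big(\hat z-\zeta(t)+\zeta(s),s\big)=X(\hat z,s)-\left(\frac{|\zeta'(s)|}{Q_1}+o(1)\right)(s-t).
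\]
For $z\geq\hat z$ the difference $X(z,t)-X(\hat z,t)$ does not depend on $t$. Thus the profile drops at rate at most $\mu=|\zeta'|$ at heights $z\leq\hat z$, and at most $\mu=|\zeta'|Q(z)/Q_1$ at heights $z>\hat z$.

\emph{Inequality \eqref{eq:star}.} Let $z\leq\hat z$. Since $W'/a$ increases, $a(z)|\zeta'|\leq\lambda W'(z)$. So the left-hand side of \eqref{eq:star} is at least
\[
P\left(\frac{P_1a(z)}{\beta(\zeta)}-P_z-k\right)+(1-\lambda)W'(z).
\]
According to the active branch of $P$, the quantity $P_z+k$ equals $P_1a(z)/\beta(\zeta)$, or $0$, or $\frac12\sqrt{\omega/y}$. In the last case $P\leq\sqrt{\omega y}$, so $P(P_z+k)\leq\omega/2$. By \eqref{eq:B3}, the expression is positive in all three cases.

Let $z>\hat z$. By \eqref{eq:core}, the left-hand side of \eqref{eq:star} is at least
\[
aQ\left(\frac{P_1}{\beta(\zeta)}-\frac{|\zeta'|}{Q_1}\right).
\]
This is positive by the second condition in \eqref{eq:B2}, since $Q_1\geq\frac34P_0$. Lemma \ref{lem:touch} completes the proof.
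\end{proof}

\begin{cor}\label{cor:ret}
Assume that $m>2$ or $m=n=2$, and fix $\lambda\in(0,1)$ and $M>0$. Let $\zeta\leq z_\e$ be a $\lambda$-relaxation on an interval starting at $t_0$. If $2n>m+2$, assume also that $\zeta\geq\e^M$. The following statements hold for small $\e$, uniformly in $\zeta$.
\begin{enumerate}
\item[(a)] Given $H>0$ and $V>\sqrt{2\gamma H}$, there is a profile $\psi$ with bottom $\zeta$ and width at most $\e^{-2/3}$ such that $\psi(\rho/\e,t)$ is a barrier whenever $\Delta\rho\leq H$ and $\rho_t\geq V\e^{3/2}/\beta(\zeta)$.
\item[(b)] Given $r>0$, if $z(\cdot,t_0)<\zeta(t_0)$ on a ball $\overline{B_r(x_0)}\subset\Omega$, then $z(\cdot,t)<\zeta(t)$ on $B_{r/2}(x_0)$ as long as
\[
\e^{3/2}\int_{t_0}^t\frac{ds}{\beta(\zeta(s))}\leq\kappa_0r^{3/2},\qquad\kappa_0=\frac1{8\sqrt{2\gamma d}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(a) Choose $V_0\in(\sqrt{2\gamma H},V)$ and $\kappa>0$ with $\kappa^2<V_0^2-2\gamma H$. Apply Proposition \ref{prop:ret} with
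\[
k=\e H,\qquad\hat z=\sigma_\e,\qquad P_0=V_0\sqrt\e,\qquad P_1=V\sqrt\e,\qquad Q_0=\kappa\sqrt\e .
\]
Condition \eqref{eq:B1} holds because $W(\sigma_\e)=o(\e)$. Condition \eqref{eq:B2} holds because $\beta(\sigma_\e)/\beta(z_\e)\to0$ and $\beta(\zeta)W'(\zeta)/a(\zeta)\leq C\zeta^p|\log\zeta|=o(\e)$. In \eqref{eq:B3} we can take for $\omega$ a constant if $p\leq1$, and a power of $\e$ if $p>1$. Then \eqref{eq:width} is $O(\e^{-1/2})$.

(b) Use (a) with $H=2d/r$, $V=2\sqrt{\gamma H}$ and
\[
\rho=|x-x_0|-\tfrac34r+V\e^{3/2}\int_{t_0}^t\frac{ds}{\beta(\zeta(s))}.
\]
In the stated time range, $\rho<0$ on $B_{r/2}(x_0)$, so $\Delta\rho\leq H$ where $\rho\geq0$. The barrier equals $Z$ on $\partial B_r(x_0)$, and it is larger than $z$ at time $t_0$.
\end{proof}

\section{Arrested interfaces and stable compactons}\label{sec:arrest}

In this section $2n<m+2$, so that $m>2$ and $p<1$. The dimension $d\geq1$ and the parameter $\e>0$ are arbitrary. The first result says that a droplet is never invaded, whatever surrounds it, if it is either pure enough or large enough.

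\begin{thm}\label{thm:arrest}
Let $2n<m+2$. The following statements, and their counterparts for the phase $+1$, hold with constants independent of $\e$, $\Omega$ and $u_0$.
\begin{enumerate}
\item[(a)] For all $L,\delta>0$ there is $\eta>0$ with the following property. If $u_0\leq-1+\eta$ on a ball $\overline{B_{L\e}(x_0)}\subset\Omega$, then on $B_{L\e/2}(x_0)$ we have $u\leq-1+\delta$ for all $t\geq0$, and $u\to-1$ uniformly as $t\to\infty$.
\item[(b)] For every $\eta\in(0,1)$ there is $L>0$ with the following property. If $u_0\leq-\eta$ on a ball $\overline{B_{L\e}(x_0)}\subset\Omega$, then $u(x_0,t)\leq-\eta/2$ for all $t\geq0$, and $u(x_0,t)\to-1$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We apply Proposition \ref{prop:ret} with $\lambda=\frac12$, $\hat z=z_\#$, $k=2d/L$ and $\omega=\frac12\inf_{(0,z_\#]}W'$. This infimum is positive because $p<1$. Take $Q_0=P_0/2$ and $P_1=2P_0$, with $P_0$ so large that \eqref{eq:B1} holds and the width \eqref{eq:width} is less than $L/4$.

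Next choose $\zeta(0)$ below the level corresponding to $u=-1+\delta$, and so small that \eqref{eq:B2} holds for all $t\geq0$ and
\[
P_1\int_0^\infty\frac{dt}{\beta(\zeta(t))}\leq\frac L4 .
\]
This is possible by \eqref{eq:test}, since the integral is then a tail of a convergent integral. Set
\[
\rho=|x-x_0|-\tfrac34L\e+\e P_1\int_0^t\frac{ds}{\beta(\zeta(s))}.
\]
For all $t$ we have $\rho<0$ on $B_{L\e/2}(x_0)$, and hence $\e\Delta\rho\leq k$ where $\rho\geq0$. The barrier equals $Z$ on $\partial B_{L\e}(x_0)$, and for small $\eta$ it is larger than $z$ at $t=0$. Therefore $z<\zeta(t)$ on $B_{L\e/2}(x_0)$ for all $t\geq0$.

(b) Rescale space so that the ball has radius one; the parameter $\e$ becomes $1/L$. Let $\eta'$ be given by (a) for a ball of radius $\e$ and $\delta=\frac12$. Apply Lemma \ref{lem:gen} with a fixed $\varrho$ supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. We find a time $t_0$, depending only on $\eta$, such that for small $\e$ we have $u(x_0,\cdot)\leq-\eta/2$ on $[0,t_0]$ and $u(\cdot,t_0)\leq-1+\eta'$ on $\overline{B_\e(x_0)}$. Now apply (a) from time $t_0$ on.
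\end{proof}

In particular, suppose that $|u_0|\geq\eta$ outside the $\e$-neighborhood of a closed set $\Gamma$. Then, at every point farther than $(L+1)\e$ from $\Gamma\cup\partial\Omega$, the solution keeps its initial sign for all time and tends to $\pm1$. No regularity of $\Gamma$ is required.

We now turn to stationary patterns. Let $U^+$ and $U^-$ be nonempty open subsets of $\Omega$ at positive distance from each other, whose boundaries in $\Omega$ are smooth closed hypersurfaces. The main example is formed by the two sides of a tubular neighborhood of a given closed hypersurface. In terms of $z$, the energy \eqref{eq:energy} is $\int_\Omega\frac\e2|\nabla z|^2+W(z)/\e$. Let $e_0$ be its minimum among the functions $z\in H^1(\Omega;[0,Z])$ with $z=0$ on $U^-$ and $z=Z$ on $U^+$, and let $\mathcal M$ be the set of minimizers. It is nonempty by the direct method.

The elements of $\mathcal M$ are continuous \cite{GG}. They solve the stationary version of \eqref{eq:model} classically where $|u|<1$, and they equal $\pm1$ elsewhere. They are thus curved versions of the compactons of \cite{CIS,FLP}.

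\begin{thm}\label{thm:stable}
Let $2n<m+2$ and $\e>0$. For every $\delta>0$ there is $\eta>0$ such that, if $u_0$ satisfies \eqref{eq:data},
\[
|u_0\mp1|\leq\eta\ \text{ on }U^\pm\qquad\text{and}\qquad E_\e[u_0]\leq e_0+\eta,
\]
then $\operatorname{dist}_{H^1}(z(\cdot,t),\mathcal M)\leq\delta$ for all $t\geq0$.
\end{thm}

\begin{proof}
Otherwise there are solutions $z_j$, satisfying the hypotheses with $\eta_j\to0$, and times $t_j$ such that $\operatorname{dist}_{H^1}(z_j(\cdot,t_j),\mathcal M)>\delta$. The energy does not increase along solutions. So a subsequence of $z_j(\cdot,t_j)$ converges, weakly in $H^1$ and almost everywhere, to a function $z_\infty$ with energy at most $e_0$.

Apply Theorem \ref{thm:arrest}(a) to each ball compactly contained in $U^\pm$. It shows that $z_\infty=0$ on $U^-$ and $z_\infty=Z$ on $U^+$. Hence $z_\infty\in\mathcal M$ and the energies converge. The potential terms converge by dominated convergence, so the Dirichlet integrals converge too. The convergence is therefore strong in $H^1$, a contradiction.
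\end{proof}

\begin{rem}
Let $d=1$, and let $U^\pm$ be the interiors of the plateaus of one of the compactons $\varphi_N^\e$ constructed in \cite{FLP}. By Young's inequality, every admissible function has energy at least $N\gamma$. Equality requires it to be monotone, with $\e|z_x|=\sqrt{2W(z)}$, in each gap between plateaus. Each gap has exactly the length of such a transition, so $\mathcal M$ consists of $\varphi_N^\e$ alone. Thus each of these compactons is Lyapunov stable when $2n<m+2$.
\end{rem}

\section{Slow motion of curved interfaces}\label{sec:slow}

From now on $d\geq2$. The datum $u_0$ is independent of $\e$, satisfies \eqref{eq:data}, and
\begin{equation}\label{eq:H}
\max u_0>0,\qquad\{u_0\geq0\}\subset B_R,\qquad\overline{B_R}\subset\Omega,
\end{equation}
where $B_R$ is a ball which we center at the origin. We fix $R'>R$ with $\overline{B_{R'}}\subset\Omega$, and define the \emph{lifetime}
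\[
T_\e=\sup\{t\geq0:\ \max u(\cdot,t)\geq0\}.
\]

\begin{thm}\label{thm:life}
Assume \eqref{eq:H}. There is $C>0$ such that, for small $\e$:
\begin{enumerate}
\item[(i)] if $2n>m+2$, then $C^{-1}\e^{-\alpha}\leq T_\e\leq C\e^{-\alpha}$, with $\alpha$ as in \eqref{eq:alpha};
\item[(ii)] if $2n=m+2$, then $C^{-1}\e^{-3/2}\leq\log T_\e\leq C\e^{-3/2}$;
\item[(iii)] if $2n<m+2$, then $T_\e=\infty$.
\end{enumerate}
Moreover, for each compact $K\subset\Omega\cap\{u_0\neq0\}$ there is $\kappa>0$ such that $u\to\sgn u_0$ uniformly on $K\times[t_\e,\mathcal T_\e)$ as $\e\to0$. Here $\mathcal T_\e$ equals $\kappa\e^{-\alpha}$, $\exp(\kappa\e^{-3/2})$ and $\infty$ in the three cases, respectively.
\end{thm}

\begin{proof}
\emph{Lower bounds.} They follow from the last assertion. By symmetry and compactness, it suffices to prove that assertion on $B_{r/2}(x_0)$ when $\overline{B_r(x_0)}\subset\Omega\cap\{u_0<0\}$. By Lemma \ref{lem:gen}, $z(\cdot,t_\e)<z_\e$ on $\overline{B_r(x_0)}$.

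Apply first Proposition \ref{prop:adv}(b), with $H=1$, $V=0$ and
\[
\rho=|x-x_0|-\tfrac34r+\e^2(1+2d/r)(t-t_\e).
\]
It gives $z<\sigma_\e$ on $B_{r/2}(x_0)$ for $t_\e\leq t\leq\kappa\e^{-2}$. This settles (i) when $\alpha=2$.

In the remaining cases $m>2$ or $m=n=2$. We apply Corollary \ref{cor:ret}(b) to the $\frac12$-relaxation with $\zeta(t_\e)=z_\e$. In case (i) with $\alpha>2$ we have $m,n>2$ and $\nu<1$, and $\zeta$ stays above a power of $\e$ up to time $\e^{-\alpha}$. By \eqref{eq:b},
\[
\int_{t_\e}^t\frac{ds}{\beta(\zeta(s))}\leq\begin{cases}Ct^{1-\nu}&\text{in case (i)},\\ C\log t&\text{in case (ii)},\\ C&\text{in case (iii)}.\end{cases}
\]
Since $\frac3{2(1-\nu)}=\frac{3(n-2)}{2n-m-2}$, we conclude that $z<z_\e$ on $B_{r/2}(x_0)\times[t_\e,\mathcal T_\e)$ if $\kappa$ is small.

\emph{Upper bounds.} Apply Proposition \ref{prop:adv}(a) with $H=(d-1)/R'$, $V=\sqrt{\gamma H}$ and
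\[
\rho=r(t)-|x|,\qquad r(t)=R'-\e\int_{t_\e}^tc(s)\,ds,
\]
for as long as $r(t)>0$. The function $\rho$ is not smooth at the origin. However, there the barrier either equals $Z$ or has a conical maximum, and in neither case can it be touched from below. At time $t_\e$ the barrier equals $Z$ on $B_R$, while $z<z_\e<\sigma_\e$ outside $B_R$ by Lemma \ref{lem:gen}. Hence $z\leq\sigma_\e$ for $|x|\geq r(t)$. If $r$ vanishes at some time, then $z\leq\sigma_\e$ everywhere from that time on. In all cases,
\begin{equation}\label{eq:confine}
z\leq\sigma_\e\quad\text{on }(\overline\Omega\setminus B_{R'})\times[t_\e,\infty),\qquad\qquad\e\int_{t_\e}^{T_\e}c(t)\,dt\leq R' .
\end{equation}

In case (i) we use that $c$ is nonincreasing, so that $\e(T_\e-t_\e)\,c(T_\e)\leq R'$. By \eqref{eq:c}, either $T_\e\leq C\e^{-2}$ or $T_\e\leq C\e^{-3/2}\beta(\zeta_*(T_\e))$. Here $T_\e$ is finite by \eqref{eq:test}, and \eqref{eq:b} gives $T_\e\leq C\e^{-\alpha}$. In case (ii) we have $c(t)\geq C^{-1}\sqrt\e/t$ for $t\geq1/\e$. Then \eqref{eq:confine} gives $\log(\e T_\e)\leq C\e^{-3/2}$.
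\end{proof}

\begin{rem}\label{rem:unstable}
In the proof of \eqref{eq:confine}, the smallness required of $\e$ does not depend on $\max|u_0|$. If $2n\geq m+2$, then $\int^\infty c\,dt=\infty$ by \eqref{eq:test}. Suppose now that $\Omega\setminus U^-$ is compactly contained in $B_R$. Then, for small $\e$, every solution with $u_0\leq-\frac12$ on $U^-$ converges to $-1$ as $t\to\infty$. Hence the condition $2n<m+2$ in Theorem \ref{thm:stable} is sharp for $d\geq2$.
\end{rem}

\subsection{Interface dynamics}
Let $2n=m+2$, and set $\Theta(h)=\sgn(h)\sqrt{2\gamma|h|}$. The level set formulation of \eqref{eq:law} is
\begin{equation}\label{eq:levelset}
\phi_\tau=|\nabla\phi|\;\Theta\!\left(\dv\frac{\nabla\phi}{|\nabla\phi|}\right)\qquad\text{in }\R^d\times(0,\infty).
\end{equation}
Smooth solutions of flows of this kind were studied by Schulze \cite{Sch}. The right-hand side of \eqref{eq:levelset} is geometric, degenerate elliptic and odd. It is bounded by $C|\nabla\phi|^{1/2}|D^2\phi|^{1/2}$, so it extends continuously by zero where $\nabla\phi=0$.

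We use the following facts from \cite{CGG,Gi}. Let $\phi_0$ be continuous and constant outside a compact set. Then \eqref{eq:levelset} has a unique continuous viscosity solution $\phi$ with datum $\phi_0$ that equals this constant outside a compact set on each bounded time interval. The function $\vartheta(\phi)$ is also a solution for every continuous nondecreasing $\vartheta$. Finally, the comparison principle holds on bounded cylinders for semicontinuous sub- and supersolutions.

We choose $\phi_0$ with the same sign as $u_0$ in $\Omega$ and negative outside $\Omega$, and put
\[
\tau_-=\sup\{\tau:\max\phi(\cdot,\tau)>0\},\qquad\tau_+=\sup\{\tau:\max\phi(\cdot,\tau)\geq0\}.
\]

\begin{thm}\label{thm:law}
Let $2n=m+2$ and assume \eqref{eq:H}. As $\e\to0$,
\[
u\big(x,\exp(\tau\e^{-3/2})\big)\longrightarrow\pm1
\]
locally uniformly in $\{(x,\tau)\in\Omega\times(0,\infty):\pm\phi(x,\tau)>0\}$. Moreover,
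\[
\tau_-\leq\liminf_{\e\to0}\e^{3/2}\log T_\e\leq\limsup_{\e\to0}\e^{3/2}\log T_\e\leq\tau_+ .
\]
\end{thm}

\begin{proof}
Since $\e^{3/2}\log t_\e\to0$, we may use instead the time variable $\tau\geq0$ defined by $t=t_\e\exp(\tau\e^{-3/2})$. Thus $\partial_t=\e^{3/2}t^{-1}\partial_\tau$. Write $z^\e(x,\tau)=z(x,t)$, and let
\[
A^+=\Big\{(x,\tau)\in\overline\Omega\times[0,\infty):\ \limsup_{\e\to0,\ (x',\tau')\to(x,\tau)}z^\e(x',\tau')\geq z_\#\Big\}.
\]
Define $A^-$ in the same way using $Z-z^\e$, and add to it all points with $x\notin\Omega$. Both sets are closed. By \eqref{eq:confine}, $A^+$ contains no point with $|x|>R'$, and $A^-$ contains all such points. We show that $A^\pm\subset\{\pm\phi\geq0\}$. Steps 1--3 are written for $A^+$, and by symmetry they apply to $A^-$. For $0<\lambda<1$, let $\zeta_\lambda$ be the $\lambda$-relaxation with $\zeta_\lambda(0)=z_\#$.

\smallskip
\emph{Step 1: outside $A^+$ the phase has relaxed fully.} We claim that, for each $\lambda<1$ and each compact $K\subset(\Omega\times(0,\infty))\setminus A^+$,
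\begin{equation}\label{eq:aging}
z^\e(x,\tau)<\zeta_\lambda(t)\quad\text{on }K\text{ for small }\e .
\end{equation}
Consider a cylinder $\overline{B_{2r}(x_0)}\times[\tau_0-2h,\tau_0+h]\subset\Omega\times(0,\infty)$ disjoint from $A^+$. For small $\e$ we have $z^\e<z_\#$ on it. Let $t_0$ be the time corresponding to $\tau_0-2h$, and fix $\lambda'\in(\lambda,1)$ and $x_1\in B_r(x_0)$. Put
\[
\bar z=\zeta_{\lambda'}(t-t_0)+\kappa\,\e^{-2}|x-x_1|^2,\qquad 0<2d\kappa<(1-\lambda')\inf_{(0,z_\#]}W' .
\]
The infimum is positive because $W'=-u$. Where $\bar z\leq z_\#$, \eqref{eq:mono} gives $\mathcal L[\bar z]\geq(1-\lambda')W'(\bar z)-2d\kappa>0$. For small $\e$ we have $\bar z\geq z_\#$ on the parabolic boundary of the cylinder. Hence $z(x_1,t)<\zeta_{\lambda'}(t-t_0)$.

For $\tau\geq\tau_0-h$ the ratio $t_0/t$ tends to zero uniformly. By \eqref{eq:b}, $\beta(\zeta_{\lambda'}(t-t_0))=(\lambda'+o(1))t$, which exceeds $\beta(\zeta_\lambda(t))$ for small $\e$. This proves \eqref{eq:aging}. Note also that $\zeta_\lambda(t)\leq z_\e$ for small $\e$ when $\tau$ stays away from zero.

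\smallskip
\emph{Step 2: the initial time.} Let $x_0\in\Omega$ with $u_0(x_0)<0$. The last assertion of Theorem \ref{thm:life} shows that $(x_0,0)\notin A^+$. Hence $A^+\cap\{\tau=0\}\subset\{\phi_0\geq0\}$.

\smallskip
\emph{Step 3: the indicator function of $A^+$ is a viscosity subsolution of \eqref{eq:levelset}.} Let $\varphi$ be smooth, and let $\mathbf 1_{A^+}-\varphi$ have a strict local maximum at $(x_0,\tau_0)$, with $\tau_0>0$ and $\varphi(x_0,\tau_0)=0$. If the indicator is constant near this point, then $\varphi_\tau=0$ and $\nabla\varphi=0$ there, and nothing has to be proved. Otherwise $(x_0,\tau_0)\in A^+$ and $x_0\in\Omega$, and $\varphi>0$ at all other nearby points of $A^+$. Assume that the subsolution inequality fails. We shall deduce that $(x_0,\tau_0)\notin A^+$, a contradiction.

Suppose first that $\nabla\varphi(x_0,\tau_0)=0$, so that $\varphi_\tau(x_0,\tau_0)>0$. There is $\kappa>0$ such that, for small $h$ and $r=\kappa\sqrt h$, we have $\varphi<0$ on $\overline{B_r(x_0)}\times\{\tau_0-h\}$. This set is disjoint from $A^+$, so $z^\e<\zeta_{1/2}$ on it by \eqref{eq:aging}. Since $\beta(\zeta_{1/2}(t))\geq t/3$ for large $t$, Corollary \ref{cor:ret}(b) shows that $z^\e<\zeta_{1/2}$ on $B_{r/2}(x_0)$ during a $\tau$-interval of length $\kappa_0r^{3/2}/3$. For small $h$ this length exceeds $2h$, and so $(x_0,\tau_0)\notin A^+$.

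Suppose now that $\nabla\varphi(x_0,\tau_0)\neq0$. Let $\rho(\cdot,\tau)$ be the signed distance to $\{\varphi(\cdot,\tau)=0\}$, with the sign of $\varphi$. It is smooth near $(x_0,\tau_0)$, and our assumption reads $\rho_\tau>\Theta(\Delta\rho)$ at that point. On a small closed cylinder $\mathcal Q\subset\Omega\times(0,\infty)$ centered at $(x_0,\tau_0)$, one of the following alternatives holds.
\begin{itemize}
\item If $\Delta\rho(x_0,\tau_0)<0$, there are constants $H>0$ and $0<V'<V<\sqrt{2\gamma H}$ with $\Delta\rho\leq-H$ and $\rho_\tau\geq-V'$ on $\mathcal Q$. By \eqref{eq:b}, $c(t)=(V+o(1))\sqrt\e/t$ on $\mathcal Q$, so $\rho_t\geq-\e c(t)$ for small $\e$. We take the profile $\psi$ from Proposition \ref{prop:adv}(a).
\item If $\Delta\rho(x_0,\tau_0)\geq0$, there are constants $H>0$, $\lambda\in(0,1)$ and $V,V'$ with $\sqrt{2\gamma H}<V<\lambda V'$, such that $\Delta\rho\leq H$ and $\rho_\tau\geq V'$ on $\mathcal Q$. By \eqref{eq:b}, $\rho_t\geq V\e^{3/2}/\beta(\zeta_\lambda(t))$ for small $\e$. We take the profile $\psi$ from Corollary \ref{cor:ret}(a), with bottom $\zeta_\lambda$.
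\end{itemize}

By compactness there is $\delta>0$ such that $\rho>2\delta$ at all points of $A^+$ on the parabolic boundary of $\mathcal Q$. In both alternatives, $\bar z=\psi((\rho-\delta)/\e,t)$ is a barrier in $\mathcal Q$. For small $\e$ it equals $Z$ where $\rho\geq2\delta$. The part of the parabolic boundary where $\rho\leq2\delta$ is compact and disjoint from $A^+$. There, by \eqref{eq:aging}, $z^\e$ is smaller than the bottom of $\psi$.

Hence $z^\e<\bar z$ in $\mathcal Q$. In particular, $z^\e\leq\sigma_\e$ on $\mathcal Q\cap\{\rho\leq\delta\}$. This set is a neighborhood of $(x_0,\tau_0)$, and so $(x_0,\tau_0)\notin A^+$.

\smallskip
\emph{Step 4: conclusion.} For $\delta>0$, let $\vartheta$ be continuous and nondecreasing, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,\infty)$. We have $\mathbf 1_{A^\pm}\leq\vartheta(\pm\phi)$ at $\tau=0$ by Step 2, and also for large $|x|$. By Step 3 and the comparison principle, this inequality holds everywhere. Letting $\delta\to0$ gives $A^\pm\subset\{\pm\phi\geq0\}$. The locally uniform convergence now follows from \eqref{eq:aging} and its counterpart for $A^-$.

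The convergence implies the lower bound for $T_\e$. If $\tau>\tau_+$, then $A^+$ has no point at time $\tau$, so $z^\e(\cdot,\tau)<z_\#$ on $\overline\Omega$ for small $\e$. By the maximum principle $u$ is negative from then on, which gives the upper bound.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem \ref{thm:law} gives the lifetime with its exact constant whenever $\tau_-=\tau_+$. Suppose, for instance, that $\{u_0>0\}$ is a ball of radius $R_0$ and that $u_0<0$ outside its closure. The limiting radius solves $r'=-\sqrt{2\gamma(d-1)/r}$, and hence
\[
\lim_{\e\to0}\e^{3/2}\log T_\e=\frac{2R_0^{3/2}}{3\sqrt{2\gamma(d-1)}} .
\]
This applies to the polynomial model $D=(1-u^2)^2$, $F=\frac14(1-u^2)^2$, for which $\gamma=8\sqrt2/15$.

It is instructive to compare the two thresholds. The line $n=m+2$ of \cite{FLP} concerns the tails of the standing wave, through which flat layers interact. The line $2n=m+2$ concerns the relaxation of the bulk phases, which determines their resistance to invasion. The second line lies inside the range where compactons exist. Thus, for $n<m+2\leq2n$, flat layers of finite width are stationary, but closed curved layers disappear. A third line, $n=2m-2$, is visible in \eqref{eq:alpha}. For $n<2m-2$, closed interfaces outlive the time scale $\e^{-2}$, so the classical law of motion by mean curvature fails.

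Several questions are not settled here. For $2n>m+2$ we have determined the time scale, but not the limiting law of motion. For $2n<m+2$ we have shown that solutions stay near the initial pattern, but not that each of them converges to a single equilibrium. Finally, we have not treated the stability of the one-dimensional compactons for $2n\geq m+2$, nor the diffusivities vanishing at only one well that are also considered in \cite{FLP}.

\end{document}
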